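\documentclass{article}

\usepackage{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\osc}{osc}
\DeclareMathOperator{\tr}{tr}

\title{Maximal $L^q$-regularity for viscous Hamilton-Jacobi equations\\ without structure conditions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
Let $d\ge2$, $\gamma>1$ and $q>1$. We show that periodic solutions to $-\Delta u+H(Du)=f$ have maximal $L^q$-regularity for \emph{every} Hamiltonian with $|DH(p)|\le C(1+|p|)^{\gamma-1}$ if and only if $q\ge(d-1)(\gamma-1)$. No convexity, coercivity or sign is required. For coercive $H$ the same proof yields Lions' exponent $d\frac{\gamma-1}\gamma$. We also obtain a parabolic counterpart, and a sharp gradient estimate for fully nonlinear equations.
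\end{abstract}

\noindent
{\footnotesize \textbf{AMS-Subject Classification}. 35J61, 35K55, 35F21, 35B65, 35B45}

\section{Introduction}

This paper is about the equation
\begin{equation}\label{hj}
-\Delta u+H(Du)=f(x)\qquad\text{on }\T^d=\R^d/\mathbb Z^d,\quad d\ge2,
\end{equation}
when all that is known about the Hamiltonian is that, for some $\gamma>1$ and $\Lambda\ge1$,
\begin{equation}\label{H}\tag{H}
|H(0)|\le\Lambda,\qquad |H(p)-H(\tilde p)|\le\Lambda(1+|p|+|\tilde p|)^{\gamma-1}|p-\tilde p|\quad\text{for all }p,\tilde p\in\R^d .
\end{equation}
We determine the exponents $q$ for which maximal regularity holds, in the following sense:
\begin{equation}\label{max}\tag{M}
\begin{gathered}
\text{to every $M>0$ corresponds a constant $K$ such that solutions to \eqref{hj} satisfy}\\
\|f\|_{L^q}\le M\qquad\Longrightarrow\qquad\|D^2u\|_{L^q}+\big\||Du|^\gamma\big\|_{L^q}\le K .
\end{gathered}
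\end{equation}
For the model $H(p)=|p|^\gamma$, P.-L. Lions conjectured that \eqref{max} holds as soon as $q>1$ and
\begin{equation}\label{A}\tag{A}
q>\frac d{\gamma'},\qquad\text{where }\gamma'=\frac\gamma{\gamma-1}.
\end{equation}
This is the condition suggested by scaling. Cirant and Goffi \cite{CG} proved the estimate for $q>2$, with $K$ depending also on $\|Du\|_{L^1}$, and showed that \eqref{A} cannot be relaxed.

\medskip

The theory has since grown in several directions. Local estimates for $\gamma>2$ are due to Cirant and Verzini \cite{CV}, subquadratic problems are studied by Goffi \cite{G}, and the critical exponent by Kong \cite{K}. For the parabolic equation the scaling condition is $q>(d+2)/\gamma'$. Subquadratic problems, and superquadratic ones with $q>(d+2)(\gamma-1)/2$, were treated in \cite{CGpar}. Cirant \cite{C} proved interior estimates in the whole subcritical range for $\gamma>2$, and Kong and Zeng \cite{KZ} reached the end-point. Earlier Lipschitz estimates with $L^q$ data can be found in \cite{Lions85, CGlip}.

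In these works the Hamiltonian is coercive, and is typically convex or close to a multiple of $|p|^\gamma$. The proofs exploit this structure: the Bernstein method draws a favourable term $|Du|^{2\gamma}$ from the equation, the duality method uses the Lagrangian, and blow-up arguments end with a Liouville theorem. None of these tools applies to $H(p)=|p_1|^\gamma-|p_2|^\gamma$, or more generally to the Hamiltonians of zero-sum stochastic differential games. On the other hand, if $f$ is \emph{bounded}, the method of Ishii and Lions \cite{IL} gives a Lipschitz estimate for \eqref{hj} whatever $H$ is. It is thus natural to ask how much of maximal regularity comes from the structure of $H$. To our knowledge, no result without structure was available for unbounded $f$ and $\gamma>2$.

We find that \eqref{max} needs no structure at all, but that the threshold is then different from \eqref{A}. The new exponent can be explained as follows. Where $|Du|\approx\lambda$, the drift $DH(Du)$ may have size $B=\lambda^{\gamma-1}$, and may confine the underlying diffusion to a set of width $1/B$. Since $H$ does not depend on $x$, one direction always remains free. The worst case is therefore a tube, of volume $B^{1-d}$. This leads to the inequality
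\begin{equation}\label{ine}
\|Du\|_{L^\infty}\le C\,(1+B)^{\frac{d-1}q}\,\|f\|_{L^q}\qquad(q>d),
\end{equation}
where $B$ is the Lipschitz constant of $H$, and $C$ is independent of $H$.

\medskip

To prove \eqref{ine} we double the variables, as in \cite{IL, AC}, so that the Hamiltonian cancels. We then vary the slope of the comparison function and count the slopes, in the spirit of the Aleksandrov-Bakel'man-Pucci and Krylov-Tso \cite{Tso} arguments. The Harnack inequality shows that $u$ is almost affine near each contact point. Hence a ball of radius $1/B$ can account for only a short interval of slopes, and $|f|$ must be large on many such balls. To go below $q=d$, we write $u$ as a Lipschitz function plus a small rough remainder. Splittings of this kind are classical in other settings, see e.g. \cite{Cal}.

\medskip

Here is the main result.

\begin{thm}\label{main} Let $d\ge2$, $\gamma>1$, $q>1$.
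\begin{itemize}
\item[(i)] Let $q\ge(d-1)(\gamma-1)$ and let $H$ satisfy \eqref{H}. If $\|f\|_{L^q}\le M$, there are a unique $\bar c\in\R$ and a function $u\in W^{2,q}(\T^d)$, unique up to constants, such that $-\Delta u+H(Du)+\bar c=f$. Moreover
\[
|\bar c|+\|D^2u\|_{L^q}+\big\||Du|^\gamma\big\|_{L^q}\le K(M,d,\gamma,q,\Lambda).
\]
In particular, \eqref{max} holds.
\item[(ii)] If $q<(d-1)(\gamma-1)$, there is $H$ satisfying \eqref{H} for which \eqref{max} fails. Not even $\|Du\|_{L^1}$ is bounded in terms of $\|f\|_{L^q}$.
\item[(iii)] If, in addition to \eqref{H}, $|H(p)|\ge\Lambda^{-1}|p|^\beta-\Lambda$ for some $\beta\in[1,\gamma]$, then the conclusion of (i) holds, with $K$ depending also on $\beta$, whenever
\[
q>1+\frac{(d-1)(\gamma-1)-1}\beta .
\]
\end{itemize}
In (iii), and in (i) when $q>(d-1)(\gamma-1)$, the constant $K$ is polynomial in $M$.
\end{thm}

For $\beta=\gamma$ the condition in (iii) is exactly \eqref{A}. So the theorem contains the result of \cite{CG}, for all $q>1$ and for nonconvex $H$. By (ii), Lions' exponent is not valid for general Hamiltonians once $\gamma>d/(d-1)$. In contrast with the critical case of \eqref{A}, the end-point $q=(d-1)(\gamma-1)$ is admissible for data of any size.

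The method also applies to evolution equations. Set
\[
q_*=\frac{d+2}{\gamma'}\quad\text{if }\gamma\le2,\qquad\qquad q_*=\max\Big\{\frac{d+2}{\gamma'},\ \frac{(d-1)(\gamma-1)+3}2\Big\}\quad\text{if }\gamma\ge2 .
\]

\begin{thm}\label{par} Let $q>\max\{1,q_*\}$, $T>0$, and let $H$ satisfy \eqref{H}. If $\|f\|_{L^q}+\|u_0\|_{B^{2-2/q}_{q,q}}\le M$, the problem
\[
\partial_tu-\Delta u+H(Du)=f\quad\text{on }\T^d\times(0,T),\qquad u(0)=u_0,
\]
has a unique solution $u\in W^{2,1}_q$, and
\[
\|\partial_tu\|_{L^q}+\|D^2u\|_{L^q}+\big\||Du|^\gamma\big\|_{L^q}\le K(M,d,\gamma,q,\Lambda,T),
\]
with $K$ polynomial in $M$. If $\gamma>2$ and $\frac{d+2}2<q<\frac{(d-1)(\gamma-1)+3}2$, such an estimate fails for some $H$ satisfying \eqref{H}.
\end{thm}

Thus $q_*$ is the scaling exponent when $\gamma\le\max\{2,\frac{d+2}{d-1}\}$, and it is larger, and optimal, otherwise. For $\gamma\le2$ the statement is close to known results \cite{LSU, CGpar}. For $\gamma>2$ it covers arbitrary Hamiltonians, in a range that is wider than the one in \cite{CGpar}.

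Finally, \eqref{ine} holds for all operators $\cF(X,p)$ such that, for symmetric matrices $X$ and $Y\ge0$,
\begin{equation}\label{F}\tag{F}
\Lambda^{-1}\tr Y\le\cF(X,p)-\cF(X+Y,p)\le\Lambda\tr Y,\qquad|\cF(X,p)-\cF(X,\tilde p)|\le B|p-\tilde p| .
\end{equation}

\begin{thm}\label{lip} Assume \eqref{F}. Then \eqref{ine} holds, with $C=C(d,q,\Lambda)$, for every $u\in C^2(\T^d)$ solving $\cF(D^2u,Du)=f$ and every $q>d$. If $\cF(0,0)=0$, it also holds for every $u\in C^{2,1}(\T^d\times[0,T])$ solving $\partial_tu+\cF(D^2u,Du)=f$, $u(0)=0$, and every $q>d+2$.
\end{thm}

\section{Proof of the main theorems}

We treat the stationary and the parabolic problems together.
\begin{itemize}
\item In the stationary case $\cL=-\Delta$, $N=d$, $k=1$, and the variable $t$ is to be ignored.
\item In the parabolic case $\cL=\partial_t-\Delta$, $N=d+2$, $k=3$, and all functions vanish for $t\le0$.
\end{itemize}
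Functions on $\T^d$ are regarded as periodic functions on $\R^d$. We write $\|\cdot\|_p$ for the norm of $L^p(\T^d)$ or $L^p(\T^d\times(0,T))$, and we put $R_0=\sqrt d/2$. The negative statements in Theorems \ref{main} and \ref{par} are proved in Remark \ref{fail}.

Let $\cF$ satisfy \eqref{F}, and let $v$, with $D^2v$ and $\partial_tv$ bounded, solve almost everywhere
\begin{equation}\label{eqv}
\cF(D^2v,Dv)=g\qquad\text{or}\qquad\partial_tv+\cF(D^2v,Dv)=g .
\end{equation}
Its modulus of continuity
\[
\omega(r)=\max\{v(y,t)-v(x,t):\ |y-x|\le r,\ t\le T\}
\]
is nondecreasing, and constant for $r\ge R_0$. We need three definitions.

\smallskip
\noindent\emph{Cells.} Given $\rho\le1/2$, divide $\T^d$ into equal cubes with diameter between $\rho/2$ and $\rho$. In the stationary case a cell $Q$ is one of these cubes, and $Q^*$ is its $3\rho$-neighbourhood. In the parabolic case we set $t_j=T+j\rho^2$ for integers $j\le0$. A cell is then the product of a cube and an interval $(t_{j-1},t_j]$, and $Q^*$ is the product of the neighbourhood of the cube and $(t_{j-3},t_j]$. To each cell we attach a number
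\begin{equation}\label{FQ}
F_Q\ge\Big(\frac1{|Q^*|}\int_{Q^*}|g|^{n_0}\Big)^{1/n_0},\qquad n_0=d\ \text{ (stationary)},\quad n_0=d+1\ \text{ (parabolic)}.
\end{equation}

\noindent\emph{Touching functions.} Let $0<4\ell\le r_0$ and $I=[r_0-2\ell,r_0+2\ell]$. We say that $\psi\in C^2(I)$ touches $\omega$, with parameters $\mu,\delta>0$, if $\delta\ell\le\mu/2$ and, on $I$,
\begin{equation}\label{touch}
\mu\le\psi'\le3\mu,\quad\psi''\le-\delta,\quad\psi\ge\delta\ell^2,\qquad\omega\le\psi+\frac{\delta\ell^2}{32},\qquad\omega(r_0)\ge\psi(r_0)-\frac{\delta\ell^2}{32}.
\end{equation}
For $|s|\le\delta\ell/16$ we then put
\[
\psi_s(r)=\psi(r)+\frac\delta4(r-r_0)^2+s(r-r_0),\qquad\text{so that}\quad\frac\mu3\le\psi_s'\le4\mu,\quad\psi_s''\le-\frac\delta2\quad\text{on }I.
\]

\noindent\emph{Contact pairs.} In the stationary case, a contact pair is a maximum point $(x,y)$ of $v(y)-v(x)-\psi_s(|y-x|)$ under the constraint $|y-x|\in I$, for some such $s$. We denote by $F(x,y)$ the larger of the numbers $F_Q$ attached to the cells of $x$ and $y$. We will see that $|y-x|$ is interior to $I$. Hence, if $v\in C^2$,
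\begin{equation}\label{contact}
Dv(x)=Dv(y)=:P,\qquad\frac\mu3\le|P|\le4\mu,\qquad\Delta v(y)\le\frac{C\mu}{r_0},\qquad\Delta v(x)\ge-\frac{C\mu}{r_0}.
\end{equation}

All the estimates rest on the next lemma.

\begin{lemma}\label{count} Let $\psi$ touch $\omega$, and let $\rho\le\ell/4$ and $B\rho\le A$. There are $c,C>0$, depending only on $d,\Lambda,A$, and a family $\cQ$ of cells such that $F_Q\ge c\delta$ for all $Q\in\cQ$ and
\begin{align}
\delta\ell&\le C\rho\sum_{Q\in\cQ}\Big(F_Q+\frac\mu{r_0}\Big)&&\text{in the stationary case,}\label{cs}\\
\delta^2\ell^3&\le C\rho^3\sum_{Q\in\cQ}F_Q\Big(F_Q+\frac\mu{r_0}\Big)&&\text{in the parabolic case.}\label{cp}
\end{align}
In the stationary case, moreover:
\begin{itemize}
\item[(a)] for every contact pair, $\xi\in\{x,y\}$ and $|h|\le2\rho$,
\[
|v(\xi+h)-v(\xi)-P\cdot h|\le C\big(F(x,y)+\mu/r_0\big)\rho^2;
\]
\item[(b)] for every $Q\in\cQ$ there is a contact pair with $F(x,y)=F_Q$;
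\item[(c)] it suffices that \eqref{eqv} hold in $B_{3\rho}(x)\cup B_{3\rho}(y)$ for every contact pair.
\end{itemize}
\end{lemma}

The proof is given at the end of the section. We first derive a gradient estimate, and then the theorems.

Multiply the fundamental solution of $\cL$ by a smooth cutoff, equal to $1$ near the origin and supported in $\{|x|<1,\ |t|<1\}$, and call the result $E$. Let $E_\rho$ be the convolution with $\rho^{2-N}E(x/\rho,t/\rho^2)$. Then
\[
\cL E_\rho G=G-S_\rho G,
\]
where $S_\rho$ is the convolution with a smooth kernel, bounded by $C\rho^{-N}$ and supported in $\{|x|\le\rho,\ 0\le t\le\rho^2\}$. By Young's inequality, for $\rho\le1/2$ and $1\le p\le p_1\le\infty$,
\begin{equation}\label{young}
\|S_\rho G\|_{p_1}\le C\rho^{-\zeta}\|G\|_p,\qquad\|DE_\rho G\|_{p_1}\le C\rho^{1-\zeta}\|G\|_p\ \text{ if }\zeta<1,\qquad\text{where }\zeta=\frac Np-\frac N{p_1}.
\end{equation}
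Similarly, $\|E_\rho G\|_\infty\le C\rho^{2-N/p}\|G\|_p$ if $p>N/2$. By the Calder\'on-Zygmund theorem, $E_\rho$ maps $L^p$ into $W^{2,p}$ (or $W^{2,1}_p$) for $1<p<\infty$.

\begin{lemma}\label{grad} Let $v$ solve \eqref{eqv}, and let $\rho\le1/2$, $B\rho\le1$, $q>1$. Assume that either
\[
\text{\rm(I)}\ \ q>N\text{ and }\|g\|_q\le M,\qquad\text{or}\qquad\text{\rm(II)}\ \ g=S_\rho G\text{ and }\|G\|_q\le M .
\]
Then, for all $p\ge q$ with $p>k$ and all $R\in[\rho,R_0]$,
\begin{equation}\label{gradest}
\|Dv\|_\infty\le\frac{4\|v\|_\infty}R+CM\rho^{1-\frac Nq}\Big(\frac R\rho\Big)^{1-\frac kp},\qquad C=C(d,\Lambda,q,p).
\end{equation}
The first term on the right can be omitted if $R=R_0$.
\end{lemma}

\begin{proof}
Take equality in \eqref{FQ} in case (I), and $F_Q=\sup_{Q^*}|g|$ in case (II). Put $\cG=M\rho^{-N/q}$. The sets $Q^*$, and their enlargements by the support of the kernel of $S_\rho$, have bounded overlap. So in both cases
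\begin{equation}\label{sum}
\Big(\sum_QF_Q^p\Big)^{1/p}\le\Big(\sum_QF_Q^q\Big)^{1/q}\le C\cG .
\end{equation}
Fix $\theta\in(0,1)$ with $\theta(p+1)\le p-k$, and also $\theta\le1-N/q$ in case (I). Let
\[
\varphi(r)=r-\frac r8\Big(\frac rR\Big)^\theta,\qquad L=\sup_{0<r\le2R}\frac{\omega(r)}{\varphi(r)} ,
\]
and note that $\frac12\le\varphi'\le1$ on $(0,2R]$. We may assume $Dv\not\equiv0$. Since $D^2v$ is bounded, $\omega(r)=\|Dv\|_\infty r+O(r^2)$ as $r\to0$. As $\theta<1$, it follows that $L>\|Dv\|_\infty$ and that the supremum is attained at some $r_0>0$.

If $r_0>R$, then $L\le4\|v\|_\infty/R$. This cannot happen for $R=R_0$, because $\omega$ is constant on $[R_0,2R_0]$. So let $r_0\le R$, and put $\nu=(r_0/R)^\theta$. The function $\psi=L\varphi$ touches $\omega$, with
\[
\ell=\frac{r_0}4,\qquad\mu=\frac L2,\qquad\delta=\frac{\theta(1+\theta)}{12}\,\frac{L\nu}{r_0}.
\]

Suppose first that $r_0<16\rho$, and apply Lemma \ref{count} with $r_0/16$ in place of $\rho$. Since $\cQ$ is not empty, $\delta\le CMr_0^{-N/q}$ in case (I), and $\delta\le C\|g\|_\infty\le C\cG$ in case (II). In either case
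\begin{equation}\label{small}
L\le C\cG\rho\,(R/\rho)^\theta ,
\end{equation}
which implies \eqref{gradest} because $\theta\le1-k/p$.

Suppose now that $r_0\ge16\rho$, and apply Lemma \ref{count} as it stands. For $Q\in\cQ$ we have $F_Q\ge c\delta$, and therefore
\begin{equation}\label{KQ}
F_Q+\mu/r_0\le CF_Q/\nu .
\end{equation}
Thus \eqref{cs} or \eqref{cp}, together with \eqref{sum}, gives $\delta^pr_0^k\,\nu\le C\rho^k\cG^p$. In other words,
\[
L^p\,(r_0/R)^{\theta(p+1)+k-p}\le C\cG^p\rho^kR^{p-k}.
\]
The exponent of $r_0/R$ is not positive, and \eqref{gradest} follows.
\end{proof}

\begin{proof}[Proof of Theorem \ref{lip}]
Use case (I) of Lemma \ref{grad} with $\rho=\frac1{2(1+B)}$, $p=q$ and $R=R_0$, and observe that $k-N=1-d$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main} (i), (iii) and of the positive part of Theorem \ref{par}]
Each set of assumptions implies
\begin{equation}\label{sub}
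q>N/\gamma' .
\end{equation}
In the stationary case this is because $d/\gamma'=1+\frac{(d-1)(\gamma-1)-1}\gamma$ and $q>1$. In particular $W^{2,q}$ (or $W^{2,1}_q$) controls the gradient in $L^{\gamma q}$.

We may assume that $H(0)=0$ and $M\ge2$, and we write $M^C$ for any polynomial bound. In the parabolic case we may also assume that $u_0=0$. Indeed, take $U\in W^{2,1}_q(\T^d\times(-1,0))$ with norm at most $CM$, $U(-1)=0$ and $U(0)=u_0$. Extend $f$ to $(-1,0)$ by $\cL U+H(DU)$, and solve from time $-1$. By uniqueness (Step 6), the solution equals $U$ on $(-1,0)$.

\medskip
\noindent\emph{Step 1: a regularised problem.} For $\lambda\ge1$ let $\pi_\lambda$ be the projection onto the closed ball of radius $\lambda$, and set
\[
\tilde H=H\circ\pi_\lambda,\qquad B=\Lambda(3\lambda)^{\gamma-1},\qquad\rho=\eps\lambda^{1-\gamma}.
\]
The function $\tilde H$ is bounded and $B$-Lipschitz, and it satisfies \eqref{H}. The number $\eps$ is independent of $M$ and $\lambda$. It is so small that $\rho\le1/2$ and $B\rho\le1$, and it will be further restricted in Step 5. Given $G$ with $\|G\|_q\le2M$, let $v$ be the classical solution to
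\begin{equation}\label{reg}
\cL v+\tilde H(Dv)+\bar c=g:=S_\rho G .
\end{equation}
Here $\bar c=0$ in the parabolic case. In the stationary case $\bar c$ is an unknown, and $v$ has zero mean. Since $\tilde H$ is bounded and Lipschitz, existence follows from Schauder's fixed point theorem and linear theory, and uniqueness from the maximum principle. In Steps 2--4 we prove that, for some $\lambda_0=\lambda_0(M)$ and all such $G$,
\begin{equation}\label{claim}
\|Dv\|_\infty\le\lambda\qquad\text{whenever }\lambda\ge\lambda_0 .
\end{equation}

\noindent\emph{Step 2: bounds on $\bar c$ and $v$.} Let $\rho_0\le1/2$, and consider the map $\Gamma(G_0)=g-\tilde H(DE_{\rho_0}G_0)$ on the ball $\{\|G_0\|_q\le2\|g\|_q\}$. Recall that $\|g\|_q\le CM$. By \eqref{young} and \eqref{sub}, $\|(1+|DE_{\rho_0}G_0|)^{\gamma-1}\|_{\gamma'q}\le CM^{\gamma-1}$ on this ball. So \eqref{H}, H\"older's inequality and \eqref{young} give, for every $p\in[q,\gamma'q]$,
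\[
\|\Gamma(G_0)-\Gamma(G_1)\|_p\le CM^{\gamma-1}\rho_0^{1-\frac N{\gamma'q}}\|G_0-G_1\|_p\le\tfrac12\|G_0-G_1\|_p ,
\]
provided that $\rho_0$ is a suitable negative power of $M$. Iterating from $0$, we find a fixed point $G_0$ with $\|G_0\|_p\le2\|g\|_p$ for these $p$. It is bounded, because $g$ and $\tilde H$ are.

The function $\chi=E_{\rho_0}G_0$ solves $\cL\chi+\tilde H(D\chi)=g-S_{\rho_0}G_0$, and $\|S_{\rho_0}G_0\|_\infty\le M^C$. We apply the maximum principle for strong solutions to $v-\chi$. It gives $|\bar c|\le M^C$ in the stationary case, and $\|v-\chi\|_\infty\le M^C$ in the parabolic case. In the latter case, therefore,
\begin{equation}\label{sup}
\|v\|_\infty\le M^C\big(1+\rho^{\frac Np-\frac Nq}\big)\qquad\text{if }p\in[q,\gamma'q]\text{ and }p>N/2 .
\end{equation}

\noindent\emph{Step 3: proof of \eqref{claim} away from the end-point.} We use case (II) of Lemma \ref{grad}, with $\cF(X,p)=-\tr X+\tilde H(p)+\bar c$. By \eqref{sub}, we can fix $\tau\in(0,1)$ and $\sigma<1$ such that
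\begin{equation}\label{tau}
\rho^{1-\frac Nq-\tau}\le C\lambda^\sigma .
\end{equation}
In each case below, \eqref{claim} follows with $\lambda_0=M^C$.

\smallskip
\emph{Stationary case, $q>(d-1)(\gamma-1)$.} With $R=R_0$ and $p=q$ we get $\|Dv\|_\infty\le CM\lambda^{(d-1)(\gamma-1)/q}$, and the exponent is less than $1$.

\smallskip
\emph{Stationary case, assumption (iii).} Suppose that $\|Dv\|_\infty>\lambda$. Repeat the proof of Lemma \ref{grad} with $R=R_0$, $p=q$ and a small $\theta\le\tau$, so that $L>\lambda$. If $r_0<16\rho$, then \eqref{small} and \eqref{tau} give $\lambda\le CM\lambda^\sigma$, which is false for large $\lambda$.

If $r_0\ge16\rho$, evaluate \eqref{reg} at both points of a contact pair. By \eqref{contact},
\[
|\tilde H(P)+\bar c|\le F(x,y)+C\mu/r_0 .
\]
Since $|P|\ge\lambda/6$ and $|\bar c|\le M^C$, the left-hand side is at least $c\lambda^\beta$. By Lemma \ref{count}(b), $F_Q+\mu/r_0\ge c(\lambda^\beta+L/r_0)$ for all $Q\in\cQ$. Combining this with \eqref{cs}, \eqref{KQ} and \eqref{sum}, we obtain
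\[
L\,\nu^{q+1}\big(\lambda^\beta+L/r_0\big)^{q-1}\le C\rho^{1-d}M^q .
\]
Put $\eta=\theta(q+1)\le q-1$. Then $\nu^{q+1}=(r_0/R_0)^\eta$ and $(\lambda^\beta+L/r_0)^{q-1}\ge(L/r_0)^\eta\lambda^{\beta(q-1-\eta)}$. Hence
\[
\lambda^{1+\eta+\beta(q-1-\eta)}\le CM^q\lambda^{(d-1)(\gamma-1)} .
\]
Since $1+\beta(q-1)>(d-1)(\gamma-1)$, this is false if $\theta$ is small and $\lambda$ is large.

\smallskip
\emph{Parabolic case, $\gamma<2$.} Take $R=\rho^{1-\tau}$ and any admissible $p$ in \eqref{gradest}. By \eqref{tau}, the second term is at most $CM\lambda^\sigma$. In \eqref{sup} take $p=q$ if $q>N/2$, and $p$ slightly larger than $N/2$ otherwise. The first term in \eqref{gradest} is then at most $M^C(\rho^{-1}+\rho^{1-N/q-\tau})\le M^C(\lambda^{\gamma-1}+\lambda^\sigma)$.

\smallskip
\emph{Parabolic case, $\gamma\ge2$, $q\le3$.} Take $R=R_0$ and $1-3/p=\tau$. Then $\|Dv\|_\infty\le CM\lambda^\sigma$.

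\smallskip
\emph{Parabolic case, $\gamma\ge2$, $q>3$.} Now $q>N/2$, so $\|v\|_\infty\le M^C$. With $p=q$ and $R=\lambda^{\eta-1}\ge\rho$,
\[
\|Dv\|_\infty\le M^C\lambda^{1-\eta}+CM\lambda^{\frac{(d-1)(\gamma-1)-(1-\eta)(q-3)}q}.
\]
The last exponent is less than $1$ for small $\eta>0$, because $2q-3>(d-1)(\gamma-1)$.

\medskip
\noindent\emph{Step 4: proof of \eqref{claim} in the stationary case when $q=(d-1)(\gamma-1)$.} Lemma \ref{grad} now gives
\[
\|Dv\|_\infty\le CM\lambda\qquad\text{and}\qquad\|Dv\|_\infty\le4\|v\|_\infty/R+CM\lambda R^{1-1/q}.
\]
Fix $R=R(M)$ so that the last term is at most $\lambda/2$. Since $v$ has zero mean, it suffices to prove that $\osc v\le\kappa\lambda$ for large $\lambda$, where $\kappa=R/8$. Assume the contrary.

Let $n$ be a large number, depending on $M$ only. Below, $c'$, $C'$ and $o(\cdot)$ may depend on $M$ and $n$, while $C$ does not; the symbol $o(\cdot)$ refers to $\lambda\to\infty$. Put
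\[
L=\sup_{r>0}\frac{\omega(r)}{1-e^{-nr}}\ge\osc v>\kappa\lambda .
\]
For $r\le1/n$ the quotient is at most $CM\lambda/n$, which is less than $\kappa\lambda$ if $n$ is large. So the supremum is attained at some $r_0\in[1/n,R_0]$. The function $\psi=L(1-e^{-nr})$ satisfies the conditions in \eqref{touch}, even without the error terms $\delta\ell^2/32$, with
\[
\ell=\frac1{4n},\qquad\mu=Lne^{-nr_0-\frac12},\qquad\delta=n\mu .
\]
Note that $c'\lambda\le\mu\le C'\lambda$.

We now regularise again, at the scale that corresponds to the slope $\mu$. Let $\hat H=\tilde H\circ\pi_{5\mu}$, whose Lipschitz constant is at most $C\mu^{\gamma-1}$. Let $\hat\rho=\hat\eps\mu^{1-\gamma}$, with $\hat\eps$ small and independent of $M$ and $n$. By \eqref{young} and the contraction principle, there is a solution to
\[
\hat G=g-\hat H(Dv)+\hat H(Dv-DE_{\hat\rho}\hat G),\qquad\|\hat G\|_p\le2\|g\|_p\quad\text{for }p=q,\infty .
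\]
This equation shows that $\hat G$ is H\"older continuous, so $w=v-E_{\hat\rho}\hat G$ is of class $C^2$. We compute that
\begin{equation}\label{eqw}
-\Delta w+\hat H(Dw)+\bar c=S_{\hat\rho}\hat G+\hat H(Dv)-\tilde H(Dv).
\end{equation}
By \eqref{tau}, $\hat\rho\|g\|_\infty=o(\lambda)$. Hence $\|v-w\|_\infty+\|Dv-Dw\|_\infty=o(\lambda)$, and for large $\lambda$ the function $\psi$ touches the modulus of continuity of $w$. From \eqref{eqw} we also get
\[
|-\Delta w+\tilde H(Dw)+\bar c|\le C'\|g\|_\infty,\qquad|\Delta w|\le C'\lambda^\gamma .
\]

Let $(x,y)$ be a contact pair for $w$, and let $\xi\in\{x,y\}$. Apply Lemma \ref{count}(a) with the Hamiltonian $\tilde H$, the radius $3\hat\rho$ and $A=C'$. It shows that
\[
W(h)=\frac{w(\xi+\hat\rho h)-w(\xi)-\hat\rho P\cdot h}{\lambda\hat\rho}
\]
is $o(1)$ uniformly on $B_6$. Since $|\Delta W|\le C'$, interior estimates and interpolation give $DW=o(1)$ on $B_5$. Thus $|Dv|\le4\mu+o(\lambda)\le5\mu$ on $B_{5\hat\rho}(\xi)$, and there the right-hand side of \eqref{eqw} reduces to $S_{\hat\rho}\hat G$.

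By Lemma \ref{count}(c), we may therefore use \eqref{cs} with the Hamiltonian $\hat H$, the radius $\hat\rho$, the constant $A=1$ and $F_Q=\sup_{Q^*}|S_{\hat\rho}\hat G|$. Since $\mu/r_0\le\delta\le CF_Q$ for $Q\in\cQ$, we obtain as in \eqref{sum}
\[
\frac\mu4\le C\hat\rho\,\delta^{1-q}\sum_QF_Q^q\le C(n\mu)^{1-q}\hat\rho^{\,1-d}M^q=Cn^{1-q}\mu M^q .
\]
This is false for large $n$, and \eqref{claim} is proved.

\medskip
\noindent\emph{Step 5: existence and the estimate.} On the ball $\{\|G\|_q\le2M\}$ define
\[
\Phi(G)=f-H(Dv+DE_\rho G)+H(Dv),
\]
where $v$ solves \eqref{reg}. By \eqref{H}, \eqref{claim} and \eqref{young},
\[
\|\Phi(G)\|_q\le M+C\eps M+C\big(\rho^{1-\frac N{\gamma'q}}M\big)^\gamma .
\]
We choose $\eps$ with $C\eps\le1/2$. Then we fix $\lambda=\max\{\lambda_0,M^C\}$, so that the right-hand side is at most $2M$.

The map $G\mapsto Dv\in L^\infty$ is continuous and compact, by linear estimates and uniqueness for \eqref{reg}. By \eqref{sub}, so is $G\mapsto DE_\rho G\in L^{\gamma q}$. Schauder's theorem thus gives $G=\Phi(G)$. Since $\tilde H(Dv)=H(Dv)$, the function $u=v+E_\rho G$ satisfies
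\[
\cL u+H(Du)+\bar c=G+H(Du)-H(Dv)=f .
\]
Moreover $\|Du\|_{\gamma q}\le C(\lambda+M)$ and $|\bar c|\le M^C$. The remaining bounds follow from linear maximal regularity.

\medskip
\noindent\emph{Step 6: uniqueness.} The difference $w$ of two solutions satisfies $\cL w+b\cdot Dw=\text{const}$, with $b\in L^{\gamma'q}$ and $\gamma'q>N$. A finite bootstrap gives $Dw\in L^\infty$. In the stationary case, the strong maximum principle shows that $w$ is constant, and so the two values of $\bar c$ agree. In the parabolic case, the estimate $\|Dw\|_\infty\le Ct^{\frac12-\frac N{2\gamma'q}}\|b\|_{\gamma'q}\|Dw\|_\infty$ on $(0,t)$ shows that $w=0$ for short times. We then iterate.
\end{proof}

It remains to prove the counting lemma. We will use the Harnack inequality of Krylov and Safonov \cite{KS} (see also \cite[Chapter 9]{GT} and \cite[Chapter VII]{Lieb}), in the following form. Let $\Lambda^{-1}\mathrm{Id}\le(a_{ij})\le\Lambda\,\mathrm{Id}$ and $|b|\rho\le A$. Let $W\ge0$ be a strong solution to
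\[
\partial_tW-a_{ij}\partial_{ij}W+b\cdot DW=g_0\quad\text{in }\Omega=B_{3\rho}\times(t_*-\rho^2,t],\qquad\text{with }\rho^2\le t-t_*\le2\rho^2 .
\]
Then
\begin{equation}\label{harnack}
\sup_{B_{2\rho}}W(\cdot,t_*)\le CW(0,t)+C\rho^2\Big(\frac1{|\Omega|}\int_\Omega|g_0|^{n_0}\Big)^{1/n_0},\qquad C=C(d,\Lambda,A).
\end{equation}
In the stationary case the same holds with $\Omega=B_{3\rho}$.

\begin{proof}[Proof of Lemma \ref{count}]
For $s\in J=[-\delta\ell/16,\delta\ell/16]$ and $t\le T$ set
\[
m(s,t)=\max\big\{v(y,t')-v(x,t')-\psi_s(|y-x|):\ |y-x|\in I,\ t'\le t\big\}.
\]
By \eqref{touch}, $\omega(r_0-2\ell)<\omega(r_0)$. So $\omega(r_0)$ is attained by a pair with $|y-x|\in I$ and $|y-x|\le r_0$. Since $\psi_s$ is increasing and $\psi_s(r_0)=\psi(r_0)$, we get
\[
m(s,T)\ge-\delta\ell^2/32 .
\]
On the other hand, $\omega(r)-\psi_s(r)\le-5\delta\ell^2/32$ if $r\in I$ and $|r-r_0|\ge\ell$. Thus, whenever $m(s,t)>-\delta\ell^2/8$, every maximiser satisfies $\big||y-x|-r_0\big|<\ell$.

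In the stationary case we consider all $s\in J$, and we write $m=m(s)$. In the parabolic case we fix $j$ and consider only $s$ in
\[
J_j=\big\{s\in J:\ m(s,t_j)>\max\{m(s,t_{j-1}),-\delta\ell^2/8\}\big\}.
\]
We then write $m=m(s,t_j)$, and note that this maximum is attained at a time $t\in(t_{j-1},t_j]$.

Choose a maximiser $(x,y,t)$. Put $z=y-x$, $r=|z|$, $e=z/r$ and $P=\psi_s'(r)e$. Of the cells containing $(x,t)$ and $(y,t)$, let $Q(s)$ be one with the larger value of $F_Q$, and call this value $F$.

\medskip
\noindent\emph{Flatness near the maximiser.} The function
\[
W(h,t')=m+\psi_s(r)-v(y+h,t')+v(x+h,t')
\]
is nonnegative for $t'\le t$, and it vanishes at $(0,t)$. Since $\cF$ does not depend on $x$, $W$ solves a linear equation of the type above, with $|b|\le B$ and $g_0=g(x+\cdot)-g(y+\cdot)$. By \eqref{harnack}, with $t_*=t_{j-2}$,
\begin{equation}\label{W}
W(h,t_*)\le CF\rho^2\qquad\text{for }|h|\le2\rho .
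\end{equation}
This is the only place where the equation is used, which accounts for (c).

In the rest of this paragraph $v$ is evaluated at time $t_*$. Let $|h|,|h'|\le2\rho$. Then $|z+h-h'|\in I$, because $4\rho\le\ell$, and so
\[
v(y+h)-v(x+h')\le m+\psi_s(|z+h-h'|).
\]
Combine this with \eqref{W} at $h'$ (for $\xi=y$) or at $h$ (for $\xi=x$). We obtain
\begin{equation}\label{star}
v(\xi+h)-v(\xi+h')\le\psi_s(|z+h-h'|)-\psi_s(r)+CF\rho^2,\qquad\xi\in\{x,y\}.
\end{equation}
Adding the cases $(h,h')=(\rho e,0)$ and $(h,h')=(0,\rho e)$ gives $0\le-\frac\delta2\rho^2+CF\rho^2$. That is,
\begin{equation}\label{large}
F\ge c\delta .
\end{equation}
Next, $\psi_s$ is concave and increasing, and $|z+h|\le r+e\cdot h+|h|^2/(2r)$ for all $h$. So \eqref{star}, used for $(h,0)$ and for $(0,h)$, gives
\begin{equation}\label{flat}
|v(\xi+h)-v(\xi)-P\cdot h|\le C(F+\mu/r_0)\rho^2\qquad\text{for }\xi\in\{x,y\},\ |h|\le2\rho .
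\end{equation}
This proves (a).

\medskip
\noindent\emph{One cell accounts for few slopes.} Let $s>s'$ with $Q(s)=Q(s')=Q$, and let $r,P$ and $r',P'$ be the corresponding distances and gradients. Up to integer translations, \eqref{flat} holds for $s$ and for $s'$, at the same time $t_*$, around two points at distance at most $\rho$. Both affine approximations are then valid on a common ball of radius $\rho$. Hence $|P-P'|\le C(F_Q+\mu/r_0)\rho$.

Adding the inequalities that express the maximality of the two choices, we find $(s-s')(r-r')\le0$. So $r\le r'$, and since $\psi_0$ is concave,
\[
|P|-|P'|=\psi_0'(r)-\psi_0'(r')+s-s'\ge s-s' .
\]
We conclude that
\begin{equation}\label{diam}
\operatorname{diam}\{s:\ Q(s)=Q\}\le C(F_Q+\mu/r_0)\rho .
\end{equation}

\noindent\emph{Conclusion.} Let $\cQ$ be the family of all the cells $Q(s)$, for all $j$ in the parabolic case. By \eqref{large}, $F_Q\ge c\delta$ for $Q\in\cQ$, and (b) holds by construction. In the stationary case the sets in \eqref{diam} cover $J$, and \eqref{cs} follows.

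In the parabolic case, \eqref{W} with $h=0$ gives
\[
m(s,t_j)-m(s,t_{j-1})\le CF_{Q(s)}\rho^2\qquad\text{for }s\in J_j .
\]
For $t\le0$ we have $v=0$, so $m(s,t)=-\min_I\psi_s\le-7\delta\ell^2/8$. Hence, for each $s\in J$, the increments corresponding to the indices $j$ with $s\in J_j$ add up to at least $(\frac18-\frac1{32})\delta\ell^2$. Integrating over $s$ and using \eqref{diam}, we get
\[
c\,\delta^2\ell^3\le\sum_j\int_{J_j}\big(m(s,t_j)-m(s,t_{j-1})\big)\,ds\le C\rho^3\sum_{Q\in\cQ}F_Q\Big(F_Q+\frac\mu{r_0}\Big),
\]
which is \eqref{cp}.
\end{proof}

\section{Further remarks}

\begin{rem}\label{fail} \textit{Failure below the thresholds.} We prove here Theorem \ref{main}(ii) and the last statement of Theorem \ref{par}. Write $x=(x_1,x')$ and $p=(p_1,p')$. For $a>1/(\gamma-1)$ and $K_0>0$, the Hamiltonian
\[
H(p)=|p|^{\gamma-1}|p'|-K_0|p_1|^{1+\frac1a}
\]
satisfies \eqref{H} for some $\Lambda$. Its first term confines the diffusion near the axis $x'=0$. We show that a source supported in a thin tube around this axis can hold the solution close to a singular profile $U(x_1,t)$.

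Let $y=\sin2\pi x_1$ and $n\in\mathbb N$. In the stationary case take $a>1$ large, and
\[
r=(n^{-2}+y^2)^{1/2},\qquad U=\int_0^y(n^{-2}+\xi^2)^{-a/2}\,d\xi .
\]
In the parabolic case, where $\gamma>2$, take $a<1$ close to $1$, and
\[
r=(n^{-2}+T-t+y^2)^{1/2},\qquad U=y\,r^{-a}.
\]
By the assumptions on $q$, we can choose $a$ so that
\begin{equation}\label{cost}
(a+1)q<a(d-1)(\gamma-1)+k ,
\end{equation}
with $k=1$ or $k=3$ as before. All constants below are independent of $n$. We have $r\le C$, $|\partial_1r|\le C$ and $|\partial_1^2r|+|\partial_tr|\le C/r$. Furthermore,
\[
|\partial_1U|\le Cr^{-a},\qquad|\cL U|\le Cr^{-a-1},\qquad|\partial_1U|\ge cr^{-a}\ \text{ where }r\le\tfrac12 .
\]
So we can fix $K_0$, and then $C_0\ge0$, such that $\cL U+H(DU)\le C_0$ everywhere.

For $x'\in\R^{d-1}$ put $\tau=|x'|/r$ and
\[
\Psi=U+r^{1-a}\big(e^{\tau^2}-1\big)+\frac1n .
\]
Direct differentiation gives
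\[
|D_{x'}\Psi|=2r^{-a}\tau e^{\tau^2},\qquad|\partial_1(\Psi-U)|\le Cr^{-a}\tau^2e^{\tau^2},\qquad|\cL\Psi|\le Cr^{-a-1}(1+\tau^4)e^{\tau^2}.
\]
Since $1+1/a<\gamma$, it follows that
\[
C_0+|\cL\Psi|+K_0|\partial_1\Psi|^{1+\frac1a}\le Cr^{-a-1}e^{\gamma\tau^2}.
\]
Where $r\le1/2$ we have $|D\Psi|\ge cr^{-a}e^{\tau^2}$; use $\partial_1\Psi$ for small $\tau$, and $D_{x'}\Psi$ otherwise. There, consequently,
\[
|D\Psi|^{\gamma-1}|D_{x'}\Psi|\ge cr^{-a\gamma}\tau e^{\gamma\tau^2}.
\]
Now restrict $x'$ to $[-\frac12,\frac12]^{d-1}$, and consider the tube $\Sigma=\{|x'|\le C_1r^{a(\gamma-1)}\}$. If $C_1$ is large, $\Sigma$ contains all the points with $r>1/2$, and $\cL\Psi+H(D\Psi)\ge C_0$ outside $\Sigma$. Inside $\Sigma$, $\tau$ is bounded, because $a(\gamma-1)>1$. Hence
\[
\cL\Psi+H(D\Psi)\ge C_0-Cr^{-a-1}\mathbf 1_\Sigma .
\]
By \eqref{cost}, $r^{-a-1}\mathbf 1_\Sigma$ is bounded in $L^q$. So there are smooth periodic functions $\kappa_n>0$, bounded in $L^q$, such that $\cL\Psi+H(D\Psi)\ge C_0-\kappa_n$.

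Let $\Theta_n$ be smooth, with derivative between two positive constants, such that $\Theta_n(0)=0$, $\Theta_n(1/n)=1$, and $\Theta_n\le2$ on the range of $\Psi-U$. Consider the periodic problem
\[
\cL u_n+H(Du_n)=f_n:=C_0-\kappa_n\Theta_n(u_n-U),
\]
with $u_n(0)=U(0)$ in the parabolic case. It is strictly monotone in $u_n$. If $H$ is truncated, it has a classical solution, and comparison with translates bounds the gradient independently of the truncation. So the problem itself has a classical solution.

The maximum principle gives $U\le u_n\le\Psi$. For the upper bound, note that $\Psi$ increases with $|x'|$, so the maximum of $u_n-\Psi$ over $x'\in\R^{d-1}$ is attained in $[-\frac12,\frac12]^{d-1}$. Thus $|f_n|\le C_0+2\kappa_n$, and $f_n$ is bounded in $L^q$.

In the stationary case, $|u_n-U|\le C$ on $\{|y|\ge1/2\}$, while $\pm U\ge cn^{a-1}$ on $\{\pm y\ge1/2\}$. By Poincar\'e's inequality, $\|Du_n\|_{L^1}\to\infty$.

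In the parabolic case, the initial data are bounded in $C^2$, and $u_n(x_1,0,T)\to\operatorname{sign}(y)|y|^{1-a}$. Since $q>(d+2)/2$, a bound in $W^{2,1}_q$ would imply a bound in $C^\alpha$ for some $\alpha=\alpha(d,q)>0$. This is impossible if $a$ has been chosen with $1-a<\alpha$.
\end{rem}

\begin{rem}\textit{Fully nonlinear equations.} Suppose that $\cF$ is uniformly elliptic, and that its Lipschitz constant with respect to $p$ on $\{|p|\le\lambda\}$ is at most $\Lambda(1+\lambda)^{\gamma-1}$. Apply Theorem \ref{lip} to $\cF(X,\pi_\lambda p)$, with $\lambda=\|Du\|_\infty$. We obtain a Lipschitz bound that depends polynomially on $\|f\|_{L^q}$, whenever $q>N$ and $q>(d-1)(\gamma-1)$. This covers Isaacs equations in which both players also control the diffusion.

The same argument shows that the exponent $\frac{d-1}q$ in \eqref{ine} is optimal. A smaller exponent would give a Lipschitz bound for some $\gamma$ with $(d-1)(\gamma-1)>q$, contradicting Theorem \ref{main}(ii).
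\end{rem}

\begin{rem}\textit{What remains open.} The bound in Theorem \ref{main}(iii) is optimal for $\beta=\gamma$, by \cite{CG}. We do not know whether it is optimal for $\beta<\gamma$, and the end-point $q=q_*$ in Theorem \ref{par} is not treated here. The Hamiltonian in Remark \ref{fail} has a corner along the $p_1$-axis. We expect smaller thresholds under the additional assumption $|D^2H(p)|\le C(1+|p|)^{\gamma-2}$, but we have not determined them. Finally, the proofs use that $H$ does not depend on $x$ and that there is no boundary, so they do not give interior estimates.
\end{rem}

\begin{thebibliography}{99}

\bibitem{AC} B. Andrews and J. Clutterbuck. Time-interior gradient estimates for quasilinear parabolic equations. \emph{Indiana Univ. Math. J.} 58 (2009), 351--380.

\bibitem{Cal} C. P. Calder\'on. Existence of weak solutions for the Navier-Stokes equations with initial data in $L^p$. \emph{Trans. Amer. Math. Soc.} 318 (1990), 179--200.

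\bibitem{C} M. Cirant. On the improvement of H\"older seminorms in superquadratic Hamilton-Jacobi equations. \emph{J. Funct. Anal.} 288 (2025). arXiv:2208.00082.

\bibitem{CGlip} M. Cirant and A. Goffi. Lipschitz regularity for viscous Hamilton-Jacobi equations with $L^p$ terms. \emph{Ann. Inst. H. Poincar\'e Anal. Non Lin\'eaire} 37 (2020), 757--784.

\bibitem{CG} M. Cirant and A. Goffi. On the problem of maximal $L^q$-regularity for viscous Hamilton-Jacobi equations. \emph{Arch. Ration. Mech. Anal.} 240 (2021), 1521--1534. arXiv:2001.11970.

\bibitem{CGpar} M. Cirant and A. Goffi. Maximal $L^q$-regularity for parabolic Hamilton-Jacobi equations and applications to Mean Field Games. \emph{Ann. PDE} 7 (2021). arXiv:2007.14873.

\bibitem{CV} M. Cirant and G. Verzini. Local H\"older and maximal regularity of solutions of elliptic equations with superquadratic gradient terms. \emph{Adv. Math.} 409 (2022), 108700.

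\bibitem{GT} D. Gilbarg and N. S. Trudinger. \emph{Elliptic Partial Differential Equations of Second Order}. Springer, 2001.

\bibitem{G} A. Goffi. On the optimal $L^q$-regularity for viscous Hamilton-Jacobi equations with subquadratic growth in the gradient. \emph{Commun. Contemp. Math.} 26 (2024), 2350019.

\bibitem{IL} H. Ishii and P.-L. Lions. Viscosity solutions of fully nonlinear second-order elliptic partial differential equations. \emph{J. Differential Equations} 83 (1990), 26--78.

\bibitem{K} F. Kong. Endpoint maximal regularity for superquadratic Hamilton-Jacobi equations and applications to ergodic mean-field games systems. arXiv:2608.25066.

\bibitem{KZ} F. Kong and X. Zeng. Maximal regularity and existence for superquadratic parabolic Hamilton-Jacobi equations: the endpoint case. arXiv:2609.33798.

\bibitem{KS} N. V. Krylov and M. V. Safonov. A certain property of solutions of parabolic equations with measurable coefficients. \emph{Math. USSR Izv.} 16 (1981), 151--164.

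\bibitem{LSU} O. A. Ladyzhenskaya, V. A. Solonnikov and N. N. Ural'tseva. \emph{Linear and Quasilinear Equations of Parabolic Type}. American Mathematical Society, 1968.

\bibitem{Lieb} G. M. Lieberman. \emph{Second Order Parabolic Differential Equations}. World Scientific, 1996.

\bibitem{Lions85} P.-L. Lions. Quelques remarques sur les probl\`emes elliptiques quasilin\'eaires du second ordre. \emph{J. Analyse Math.} 45 (1985), 234--254.

\bibitem{Tso} K. Tso. On an Aleksandrov-Bakel'man type maximum principle for second-order parabolic equations. \emph{Comm. Partial Differential Equations} 10 (1985), 543--553.

\end{thebibliography}

\end{document}
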